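\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\rd}{\;\leftarrow\;}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\code}[1]{\langle #1\rangle}

\begin{document}
\title[Datalog containment and boundedness on linear orders]
{Tight Bounds for Datalog Containment and Boundedness on Linear Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grohe and Schwandtner proved that datalog nonemptiness is
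EXPTIME-complete on every linear order with at least two elements, and
that a datalog program reaches its fixed point on all linear orders
within a computable number of steps. We extend the first theorem from
nonemptiness to containment, and we make the second one tight.

On each such order, containment of queries of arity $k\ge1$ is complete
for EXPTIME, $k$-EXPTIME or $(k+1)$-EXPTIME, according to a simple
property of the order. On the class of all linear orders it is
$(k+2)$-EXPTIME-complete. The number of steps needed by programs of
length $n$, for which a singly exponential lower bound was known, is a
tower of exponentials of height $\Theta(n)$. For queries of fixed arity
we determine the exact height of the tower and the order of magnitude of
its top exponent. We also obtain tight bounds for orders with constants
and for the class of orders with any fixed number of colors.
\end{abstract}

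\maketitle

\section{Introduction}

Datalog over an infinite linear order is a basic model of recursive
reasoning about time. It is well behaved because a program can require
two elements to be far apart, but cannot require them to be close. Once
the successor relation is available, even the simplest questions about
programs become undecidable.

Grohe and Schwandtner~\cite{GS} proved two theorems in this setting.
First, deciding whether a query has a nonempty result is
EXPTIME-complete on every linear order with at least two elements.
Second, the number of steps that a program needs to reach its fixed
point, its \emph{closure ordinal}, is bounded on all linear orders by a
computable function of the length of the program. Their bound comes from
the lemmas of Dickson and K\H{o}nig and is not explicit. Their lower
bound is singly exponential, and they expected it to be the closer of
the two.

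Our first main result (Theorem~\ref{thm:cont}) determines, for every
linear order and every arity, the complexity of \emph{containment}: is
the result of one query a subset of the result of another? Nonemptiness
is the case of arity $0$ with an empty second query, and there our
theorem gives the EXPTIME bound of~\cite{GS}. In higher arities the
answer depends on the order. Call an order \emph{tame} if its finite
intervals have bounded size, \emph{anchored} if it begins with a copy of
$\omega$ or ends with a copy of the reverse order $\omega^*$, and
\emph{floating} if it is neither. These three cases determine the
complexity, as shown in Table~\ref{tab}. No effectivity assumption on
the order is needed.

Our second main result (Theorem~\ref{thm:depth} and
Corollary~\ref{cor:ucl}) settles the growth of the closure ordinal. For
programs of length $n$ it is a tower of exponentials of height
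$\Theta(n)$. It is therefore primitive recursive but not elementary, and
this is so on each single order that is not tame. More precisely, we
determine the number of rounds that a query of arity $k$ may need, its
\emph{depth}, up to a constant factor in the top exponent.

\begin{table}[ht]
\caption{Queries of fixed arity $k\ge1$ in programs of length $n$. Here
$\exp_j$ is the $j$-fold iterate of $x\mapsto2^x$.}\label{tab}
\begin{tabular}{|l|l|l|}\hline
Order & Containment is complete for & Largest depth\\\hline\hline
infinite and tame, e.g.\ $\mathbb Q$ & EXPTIME & $\exp_1(\Theta(n\log n))$\\
floating, e.g.\ $\mathbb Z$ & $k$-EXPTIME & $\exp_k(\Theta(n\log n))$\\
anchored, e.g.\ $\mathbb N$ & $(k+1)$-EXPTIME & $\exp_{k+1}(\Theta(n\log n))$\\
class of all linear orders & $(k+2)$-EXPTIME & $\exp_{k+2}(\Theta(n\log n))$\\\hline
\end{tabular}
\end{table}

Both results have the same explanation. A tuple cuts the order into
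gaps, and each gap that is finite but can be arbitrarily large costs
exactly one exponential. For the lower bounds we show that a program,
although unable to define the successor relation in general, does define
it on a gap of exactly the right size. It can then use this gap to
measure an exponentially larger one. For the upper bounds we treat a gap
as dense until it turns out to be too small, and only then list its
elements. We carry out both arguments for orders with $s$ colors, where
each further color raises the bounds by one level of the fast-growing
hierarchy. Section~\ref{sec:const} adds constants.

Several earlier results are closely related. Revesz~\cite{Rev93} gave a
closed-form evaluation of datalog with gap-order constraints on the
integers, and showed that a safe form of stratified negation has
non-elementary complexity~\cite{Rev95}. Our programs use no negation.
Schwandtner's thesis~\cite{Schw} extends the EXPTIME bound for
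nonemptiness to orders with constants and to colored orders, and we
claim no novelty for that problem. Segoufin and Toru\'nczyk~\cite{ST}
study emptiness of register automata over such orders. Over arbitrary
databases, datalog containment is undecidable~\cite{Shm}. Over linear
orders its decidability can be obtained from the closed forms
of~\cite{Rev93,GS}, but we know of no earlier determination of its
complexity, and of no improvement of the bounds of~\cite{GS} on closure
ordinals.

Our methods also have predecessors. The lower bound is a yardstick
construction in the tradition of Stockmeyer~\cite{Sto}. It detects a
faulty step by finding an element that was skipped, as Mayr and
Totzke~\cite{MT} do for gap-order systems. The upper bound follows the
induction of Rackoff~\cite{Rac}, in the spirit of its treatment by Lazi\'c
and Schmitz~\cite{LS15,LS21}. Our patterns are a variant of the products
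used to describe languages closed under subwords~\cite{ACBJ}, and we
evaluate programs on them by the usual method for $\omega$-categorical
structures (see~\cite{BD}).

\section{Preliminaries}

\subsection{Datalog}
We use the syntax of~\cite{GS}. A program $\Pi$ is a finite set of rules
$P\bar x\rd Q_1\bar y_1,\dots,Q_m\bar y_m$ with $m\ge0$. There is no
negation and no equality symbol, but variables may be repeated, and a
head variable need not occur in the body. The symbols occurring in heads
are the \emph{IDBs}; they may have arity $0$. The \emph{length} $|\Pi|$
is the number of occurrences of relation symbols and variables in $\Pi$.

A \emph{derivation} of a fact $P\bar a$ in a structure $\A$ is a finite
tree of instantiated rules. Its root has head $P\bar a$, the IDB atoms
in each body are the heads of the children, and all other body atoms are
true in $\A$. Its \emph{height} is the number of nodes on a longest
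branch. A fact \emph{holds} if it has a derivation, and $P^\A$ is the
set of all $\bar a$ for which $P\bar a$ holds. The \emph{depth} of $P$
on $\A$ is the least $h\le\infty$ such that every fact $P\bar a$ that
holds has a derivation of height at most $h$.

In~\cite{GS}, one step of a computation applies one rule in all possible
ways. The \emph{closure ordinal} $\operatorname{cl}(\Pi,\A)$ is the least
number of steps that reaches the fixed point, and the \emph{uniform
closure ordinal} $\operatorname{ucl}(\Pi,\C)$ is its supremum over a
class $\C$. If $h$ is the largest depth of an IDB on $\A$, then cycling
through the rules shows that
\begin{equation}\label{eq:cl}
h\le\operatorname{cl}(\Pi,\A)\le|\Pi|\cdot h .
\end{equation}

\begin{lem}\label{lem:transfer}
A derivation of height $h$ involves at most $|\Pi|^h$ elements. If these
elements are embedded in another structure, the image is a derivation of
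the same height.
\end{lem}

\begin{proof}
If the rule at the root has $v$ variables and $b$ IDB atoms in its body,
then $v+b\le|\Pi|$, and induction gives at most
$v+b|\Pi|^{h-1}\le|\Pi|^h$ elements. The second claim is immediate.
\end{proof}

\subsection{Linear orders}
An \emph{$s$-colored order} is a nonempty strict linear order with unary
relations $C_1,\dots,C_s$ that partition it. The class of these
structures is $\LO_s$. We identify $\LO_1$ with the class $\LO$ of
linear orders, so for $s=1$ all color atoms can be deleted. An
\emph{interval} is a convex subset. It \emph{contains} a word
$u_1\dots u_t$ if it has elements $b_1<\dots<b_t$ of colors
$u_1,\dots,u_t$.

A tuple with $j$ distinct entries cuts the rest of the order into $j+1$
possibly empty intervals, its \emph{gaps}. In an uncolored order, the
\emph{shape} of a tuple consists of the relative order of its entries
and the sizes of its gaps, taken in $\mathbb N\cup\{\infty\}$. By
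Lemma~\ref{lem:transfer}, whether $P\bar a$ holds depends only on the
shape of $\bar a$.

\begin{defi}
A \emph{domain} $\C$ is either one of the classes $\LO_s$, or a single
uncolored linear order with at least two elements, in which case we put
$s=1$. Its \emph{width} in arity $k$ is
\[
w(\C,k)=\begin{cases}
0&\text{if $\C$ is a tame order,}\\
\max\{k-1,0\}&\text{if $\C$ is a floating order,}\\
k&\text{if $\C$ is an anchored order,}\\
k+1&\text{if $\C=\LO_s$.}
\end{cases}
\]
\end{defi}

\begin{lem}\label{lem:gamma}
For every domain $\C$ there is a constant $\gamma$ such that, for all
$k$, every $k$-tuple in an order of $\C$ has at most $w(\C,k)$ finite
gaps of size greater than $\gamma$.
\end{lem}

\begin{proof}
For tame orders this is the definition. In a floating order, the finite
initial segments have bounded size, since otherwise their union would be
a copy of $\omega$. The same holds for final segments, so only inner
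gaps count. An anchored order is infinite, so one gap is infinite; take
$\gamma=0$. For $\LO_s$, also take $\gamma=0$.
\end{proof}

\subsection{Algorithmic problems}
We study the following problem for a fixed domain $\C$.

\medskip\noindent\textbf{\itshape Datalog containment problem over $\C$}
\begin{quote}
\textbf{Instance:} A program $\Pi$ and two of its IDBs $P,Q$ of the same
arity.\\
\textbf{Question:} Is $P^\A\subseteq Q^\A$ for every order $\A$ of $\C$?
\end{quote}
In the \emph{$k$-ary} containment problem, $P$ and $Q$ have arity $k$;
the other IDBs are unrestricted.

To state our bounds, write $f^{(j)}$ for the $j$-fold iterate of $f$,
and let
\[
f_0(x)=x+1,\qquad f_{c+1}(x)=f_c^{(2^x)}(x).
\]
These functions are strictly increasing, satisfy
$x<f_c(x)\le f_{c+1}(x)$, and for fixed $c$ can be computed in time
polynomial in their value. Since $f_1(x)=x+2^x$, we have
\begin{equation}\label{eq:exp}
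\exp_w(x)\le f_1^{(w)}(x)<\exp_w(x+1).
\end{equation}
Let $\E(s,w)$ be the class of problems decidable in deterministic time
$f_s^{(w)}(2^{p(n)})$ for some polynomial $p$. By~\eqref{eq:exp},
$\E(1,w)$ is $(w+1)$-EXPTIME. Completeness for these classes refers to
polynomial-time reductions. Let $\tow(n)=\exp_n(1)$. The class TOWER
consists of the problems decidable in time $\tow(p(n))$ for an
elementary function $p$, and completeness for it refers to elementary
reductions~\cite{Schm}.

\begin{lem}\label{lem:growth}
Let $s,w,d\ge1$ and $x\ge3$. Then
$\bigl(f_s^{(w)}(x)\bigr)^d\le f_s^{(w)}(4dx)$. If $s\ge2$, then also
$2^{f_s^{(w)}(x)}\le f_s^{(w)}(x+1)$.
\end{lem}

\begin{proof}
For $s\ge2$ the definition gives
$f_s(x+1)\ge f_{s-1}(f_s(x))\ge f_1(f_s(x))$. This implies the second
claim. As $f_1(y)\ge y^2$, it also implies $f_s(x)^2\le f_s(2x+2)$, and
for $s=1$ this inequality follows from $f_1(x)\le2^{x+1}$. Since
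$y^2\ge2y+2$ for $y\ge3$, induction on $w$ gives
$(f_s^{(w)}(x))^2\le f_s^{(w)}(2x+2)$. Apply this $j$ times, where
$d\le2^j<2d$. The argument grows to less than $2^j(x+2)\le4dx$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

A program can say that there is a chain of $2^i$ steps from $u$ to $v$.
If the distance from $u$ to $v$ happens to be exactly $2^i$, then the
steps of this chain are successor steps. We build an order in which all
the relevant distances are exact.

\begin{defi}
Let $s,w\ge1$ and $\nu\ge2$. Put $e=\nu^\nu-1$ and $a_j=f_s^{(j)}(e)$
for $0\le j\le w$. The \emph{yardstick} $\Y$ is the integer interval
$[a_0,a_w]$, colored as follows. The \emph{markers}
$\bar a=(a_0,\dots,a_w)$ have color $s$, and the intervals
$[a_{j-1},a_j]$ are the \emph{$s$-blocks}. Every $c$-block has the form
$[u,f_c(u)]$. For $c\ge1$ it is cut into $2^u$ \emph{$(c-1)$-blocks} by
the points $f_{c-1}^{(i)}(u)$ with $0<i<2^u$, and these points have
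color $c$.
\end{defi}

The $0$-blocks are the intervals $[u,u+1]$. For $c\ge1$, the interior of
a $c$-block $[u,v]$ has exactly $2^u-1$ points of color $c$, namely its
cutting points. For $s=1$, the yardstick is just an interval with
markers satisfying $a_{j+1}-a_j=2^{a_j}$.

We now give a program that defines the successor relation of $\Y$.
Semicolons between arguments are only for readability. For
$j\in\{\nu-1,w\}$ we use the rules
\begin{align*}
K_j(z_0,\dots,z_j;z_{j-1},z_j)&\rd z_{j-1}<z_j,\\
K_j(z_0,\dots,z_j;y,y')&\rd K_j(z_0,z_0,z_1,\dots,z_{j-1};y,y').
\end{align*}
If $\bar z$ is strictly increasing, then $K_j(\bar z;y,y')$ says that
$y,y'$ are consecutive entries of $\bar z$.

The IDBs $I,T,S_c,B_c$ below have additional arguments
$\bar d=(d_0,\dots,d_{\nu-1})$ and $\bar x=(x_0,\dots,x_w)$. We call
them \emph{parameters}. They are the same in all atoms of a rule, and we
do not display them. The $d_i$ serve as digits. Let $\mathbf 0$ and
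$\mathbf 1$ be the $\nu$-tuples $(d_0,\dots,d_0)$ and
$(d_{\nu-1},\dots,d_{\nu-1})$. The tuples $\bar p,\bar q$ have length
$\nu-1$ in (I1) and (I2), length $\nu$ in (T1), and length $\nu+1$ in
(S2) and (S3). For $1\le c\le s$ the rules are:
\begin{align*}
I(y\bar p;y'\bar p)&\rd K_{\nu-1}(\bar d;y,y'),\tag{I1}\\
I(d_{\nu-1}\bar p;d_0\bar q)&\rd I(\bar pd_0;\bar qd_0),\tag{I2}\\
T(\bar px_0;\bar qx_0)&\rd I(\bar p;\bar q),\tag{T1}\\
T(\mathbf 1y;\mathbf 1y')&\rd B_0(y,y'),\tag{T2}\\
S_c(\mathbf 0x_0;u,v,u,v)&\rd u<v,\tag{S1}\\
S_c(\bar q;u,v,y,y')&\rd T(\bar p;\bar q),\,C_c(z),\,
 S_c(\bar p;u,z,y,y'),\,S_c(\bar p;z,v,z',z''),\tag{S2}\\
S_c(\bar q;u,v,y,y')&\rd T(\bar p;\bar q),\,C_c(z),\,
 S_c(\bar p;u,z,z',z''),\,S_c(\bar p;z,v,y,y'),\tag{S3}\\
B_s(u,v)&\rd K_w(\bar x;u,v),\tag{B1}\\
B_{c-1}(y,y')&\rd B_c(u,v),\,S_c(\mathbf 1u;u,v,y,y').\tag{B2}
\end{align*}
This program has length $O(s(\nu+w))$ and maximal arity $w+O(\nu)$. In
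every order and for all parameters, $B_0(y,y')$ implies $y<y'$, by (B2)
and (S1)--(S3).

Fix a strictly increasing tuple $\bar d$ in $\Y$; there is one because
$\Y$ has more than $2^e$ elements. The \emph{numeral} of $i\le e$ is its
representation in base $\nu$ by $\nu$ digits from $\bar d$, least
significant first. For $0\le i\le a_w$ define the \emph{code} $\code i$
as follows. If $i\le e$, it is the numeral of $i$ followed by $a_0$. If
$i\ge e$, it is $\mathbf 1i$. The two definitions agree at $i=e=a_0$.

\begin{lem}\label{lem:yard}
In $\Y$, with parameters $\bar d$ and $\bar x=\bar a$, the relation
$B_0$ is the successor relation. Moreover, $T(\code i;\bar q)$ holds if
and only if $i<a_w$ and $\bar q=\code{i+1}$.
\end{lem}

\begin{proof}
If $\bar p$ is the numeral of $i$, then $I(\bar p;\bar q)$ holds exactly
if $i<e$ and $\bar q$ is the numeral of $i+1$. Indeed, (I1) increments a
lowest digit that is not maximal, and (I2) reduces the increment of
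$\nu i'+\nu-1$ to that of $i'$. So one direction follows by induction on
derivations, and the other by induction on $i$.

A \emph{$c$-chain} from $u$ to $v$ is a sequence
$u=z_0<z_1<\dots<z_\ell=v$ whose inner points have color $c$. Its
\emph{links} are the pairs $(z_{j-1},z_j)$. We prove the following by
simultaneous induction on derivations.
\begin{enumerate}
\item[(a)] If $T(\code i;\bar q)$ holds, then $i<a_w$ and
$\bar q=\code{i+1}$.
\item[(b)] If $S_c(\bar q;u,v,y,y')$ holds, then $\bar q=\code i$ for
some $i$, and $(y,y')$ is a link of a $c$-chain from $u$ to $v$ with
$2^i$ links.
\item[(c)] If $B_c(u,v)$ holds, then $[u,v]$ is a $c$-block.
\end{enumerate}
For (T1), claim (a) follows from the description of $I$, and for (T2)
from (c) with $c=0$. Rule (S1) gives a chain with one link. Rules (S2)
and (S3) join two chains with $2^i$ links at a point of color $c$, and
by (a) they replace $\code i$ by $\code{i+1}$. This proves (b). Claim
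(c) is clear for (B1). In (B2), the interval $[u,v]$ is a $c$-block and
$\mathbf 1u=\code u$. The chain given by (b) has $2^u-1$ inner points of
color $c$, so these are precisely the cutting points of the block. Hence
$[y,y']$ is a $(c-1)$-block.

Conversely, we derive $T(\code i;\code{i+1})$, and for $i\ge e$ also
$B_0(i,i+1)$, by induction on $i<a_w$. For $i<e$ use (T1). Let $i\ge e$.
By the induction hypothesis and an inner induction on $j\le i$, rules
(S1)--(S3) derive $S_c(\code j;u,v,y,y')$ for every link $(y,y')$ of
every $c$-chain from $u$ to $v$ with $2^j$ links. Let $[u_c,v_c]$ be the
$c$-block containing $[i,i+1]$. Rule (B1) gives $B_s(u_s,v_s)$. As
$u_c\le i$, rule (B2) leads from $B_c(u_c,v_c)$ to
$B_{c-1}(u_{c-1},v_{c-1})$. We obtain $B_0(i,i+1)$, and (T2) applies.
\end{proof}

The yardstick has $w+1$ markers. To obtain the exact bounds, we let the
ends of the order stand in for the outermost markers whenever possible.

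\begin{lem}\label{lem:hide}
Let $\C$ be a domain and $w=w(\C,k)\ge1$. From a program $\Pi$ with
$(w+1)$-ary IDBs $P,Q$ one can compute in polynomial time a program of
length $O(|\Pi|)$, of maximal arity larger by at most $2$, with $k$-ary
IDBs $P^*,Q^*$ such that:
\begin{enumerate}
\item If $P^*\not\subseteq Q^*$ in some order, then $P\not\subseteq Q$
in some order.
\item For every $\nu$ there are an order $\A$ of $\C$ and a tuple
$\bar b$ with the following property for $R\in\{P,Q\}$. The fact
$R^*\bar b$ holds in $\A$ if and only if $R\bar a$ holds in $\Y$, and in
that case its least height is at least that of $R\bar a$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $\le$ by two rules. Give every IDB $R$ of $\Pi$ two further
arguments $\lambda,\mu$, calling the result $R'$. To every rule add the
atoms $\lambda\le z$ and $z\le\mu$ for each of its original variables
$z$. Derivations of $R'(\lambda,\mu;\bar x)$ then correspond to
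derivations of $R\bar x$ in the interval $[\lambda,\mu]$. For
$R\in\{P,Q\}$ add the rule
\[
R^*(\bar x^*)\rd x_0<x_1,\dots,x_{w-1}<x_w,\;C_s(x_0),\,C_s(x_w),\,
R'(x_0,x_w;\bar x).
\]
Here $\bar x^*$ and $\A$ are chosen as follows.
\begin{itemize}
\item If $\C$ is floating, $\bar x^*=\bar x$. We identify $\Y$ with an
interval of the given order $\A$.
\item If $\C$ is anchored, we may assume by symmetry that $\A$ begins
with $\omega$. We let $\bar x^*$ omit $x_0$ and identify $\Y$ with an
initial segment of $\A$.
\item If $\C=\LO_s$, we let $\bar x^*$ omit $x_0$ and $x_w$, and take
$\A=\Y$.
\end{itemize}
In each case $\bar x^*$ has length $k$.

If $P^*$ holds of a tuple and $Q^*$ does not, take a witness $\bar x$
for $P^*$. Then $P\bar x$ holds in $[x_0,x_w]$ and $Q\bar x$ does not.
This proves (1).

For (2), let $\bar b$ be the corresponding part of $\bar a$. If
$R\bar a$ holds in $\Y$, then $\bar x=\bar a$ witnesses $R^*\bar b$.
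Conversely, any witness $\bar x$ has $a_0\le x_0<x_w\le a_w$ and
$x_j=a_j$ for $0<j<w$. Map $x_0$ to $a_0$ and $x_w$ to $a_w$, and fix
all points in between. This embeds $[x_0,x_w]$ in $\Y$ and sends
$\bar x$ to $\bar a$. Now apply Lemma~\ref{lem:transfer}.
\end{proof}

\begin{prop}\label{prop:deep}
Let $\C$ be a domain other than a finite order, let $w=w(\C,k)$, and let
$\nu\ge2$. There is a program of length $O(s(\nu+k))$ and maximal arity
$k+O(\nu)$ with a $k$-ary IDB whose depth on some order of $\C$ is at
least $f_s^{(w)}(\nu^\nu-1)$.
\end{prop}

\begin{proof}
Let $w\ge1$. Add an IDB $W$ with parameters, an IDB $P$ without, and the
rules
\begin{gather*}
W(\mathbf 0x_0)\rd,\qquad W(\bar q)\rd W(\bar p),\,T(\bar p;\bar q),\\
P(\bar x)\rd d_0<d_1,\dots,d_{\nu-2}<d_{\nu-1},\;W(\mathbf 1x_w).
\end{gather*}
By Lemma~\ref{lem:yard}, $P\bar a$ holds in $\Y$. Whichever $\bar d$ is
used, each of its derivations has a branch through
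$W\code0,W\code1,\dots,W\code{a_w}$. Apply Lemma~\ref{lem:hide} with
$Q=P$.

If $w=0$, keep only $K_{\nu-1}$ and $I$, with parameters $\bar d$. Let
$W$ walk along $I$ from $\mathbf 0$ to $\mathbf 1$ in the same way, and
give $P$ exactly $k$ dummy arguments. This takes $\nu^\nu-1$ steps on
any infinite order.
\end{proof}

\begin{prop}\label{prop:hard}
The $k$-ary containment problem over a domain $\C$ is
$\E(s,w(\C,k))$-hard. Unless $\C$ is a tame order, containment without a
bound on the arity is TOWER-hard.
\end{prop}

\begin{proof}
Let $w=w(\C,k)$. If $w=0$, the first claim follows, by adding dummy
arguments, from the EXPTIME-hardness of nonemptiness on linear orders
with at least two elements~\cite[Section~4]{GS}. So let $w\ge1$.

Let $M$ be a deterministic one-tape machine that halts on input $\xi$
within $\tau$ steps. Assume that it starts on cell $1$, never visits
cell $0$, which contains $\#$, and repeats its last configuration after
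halting. The \emph{content} of a cell is its symbol, together with the
state if the head is there. The content of cell $j\ge1$ at time $i+1$ is
a function $\delta$ of the contents of cells $j-1,j,j+1$ at time $i$.
Let $\xi_j$ be the initial content of cell $j$ and $\Box$ the blank. We
add the standard simulation (cf.~\cite{DEGV}), with an IDB $H_\sigma$
with parameters for each content $\sigma$:
\begin{align*}
H_\#(x_0,x_0)&\rd,\qquad\qquad H_\#(i',x_0)\rd H_\#(i,x_0),\,B_0(i,i'),\\
H_{\xi_j}(x_0,y_j)&\rd B_0(x_0,y_1),\dots,B_0(y_{j-1},y_j)
 \qquad(1\le j\le|\xi|+2),\\
H_\Box(x_0,y')&\rd H_\Box(x_0,y),\,B_0(y,y'),\\
H_{\delta(\sigma_1,\sigma_2,\sigma_3)}(i',y_2)&\rd
 B_0(i,i'),\,B_0(y_1,y_2),\,B_0(y_2,y_3),\\
&\qquad H_{\sigma_1}(i,y_1),\,H_{\sigma_2}(i,y_2),\,H_{\sigma_3}(i,y_3).
\end{align*}
Finally, for each content $\sigma$ with an accepting state, we add
\begin{align*}
P(\bar x)&\rd d_0<d_1,\dots,d_{\nu-2}<d_{\nu-1},\;H_\sigma(i,y),\\
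Q(\bar x)&\rd d_0<d_1,\dots,d_{\nu-2}<d_{\nu-1},\;B_0(y,y'),\,y<z,\,z<y'.
\end{align*}

Suppose that in some order $P\bar x$ holds, with digits $\bar d$, and
$Q\bar x$ does not. For these parameters $B_0$ relates only consecutive
elements. By induction on derivations, every fact $H_\sigma(i,y)$ then
has $i$ and $y$ at finite distances to the right of $x_0$, and it
describes the computation correctly at the time and cell given by these
distances. Hence $M$ accepts.

Conversely, suppose that $M$ accepts and $a_w\ge4\tau+2$. By
Lemma~\ref{lem:yard}, $Q\bar a$ fails in $\Y$. The rules derive the
content of cell $j$ at time $i$ whenever $i+j\le a_w-a_0$, and
$a_w-a_0\ge a_w/2\ge2\tau+1$. So $P\bar a$ holds. By
Lemma~\ref{lem:hide}, if $a_w\ge4\tau+2$, then $P^*\subseteq Q^*$ over
$\C$ exactly if $M$ rejects $\xi$.

By Lemma~\ref{lem:growth}, a problem in $\E(s,w)$ has a one-tape machine
with $\tau=f_s^{(w)}(2^{p(|\xi|)})$ for a polynomial $p$, and a value of
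$\nu$ polynomial in $|\xi|$ ensures $a_w\ge4\tau+2$. For a problem in
TOWER, take $\nu=2$ and a sufficiently large $k$ that is elementary in
$|\xi|$. Both classes are closed under complement.
\end{proof}

\section{Patterns}\label{sec:patterns}

A pattern describes an order by listing some elements and saying only
which colors may occur between them. We show that every order has a
description of bounded size that is accurate enough for a given program.
Fix a program $\Pi$ and a number $n\ge\max\{|\Pi|,s,2\}$.

\begin{defi}
A \emph{pattern} $\pi$ is a nonempty finite word whose letters are
\emph{points} $c\in\{1,\dots,s\}$ and \emph{segments} $\Gamma^*$, where
$\emptyset\ne\Gamma\subseteq\{1,\dots,s\}$. It comes with a tuple of
\emph{marked} positions, all of which are points.
\begin{enumerate}
\item A pair $(\A,\bar a)$ \emph{fits} $\pi$ if $\A$ is divided into
consecutive intervals, one \emph{part} for each letter, as follows. The
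part of a point $c$ is a single element of color $c$. The part of a
segment $\Gamma^*$ is a possibly empty interval with colors in $\Gamma$.
The marked positions correspond to $\bar a$. We regard the division as
given.
\item A segment $\Gamma^*$ is \emph{full} if its part contains every
word over $\Gamma$, and \emph{deficient} otherwise.
\item The \emph{model} $(\M_\pi,\bar a_\pi)$ is the pair fitting $\pi$
in which the part of each segment $\Gamma^*$ is a copy of $\mathbb Q$
with every color of $\Gamma$ dense.
\item Let $r=|\pi|+n$. The \emph{weight} of $\pi$ is $\|\pi\|=r^{8n}$,
and its \emph{threshold} is $t(\pi)=2^{r^{5n}}$. A pair fitting $\pi$
\emph{saturates} $\pi$ if the part of each segment $\Gamma^*$ contains
every word over $\Gamma$ of length $t(\pi)$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:model}
Every IDB $P$ has depth at most $r^{4n}$ on $\M_\pi$. Whether
$P\bar a_\pi$ holds can be decided in time $r^{O(n)}$.
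\end{lem}

\begin{proof}
Let the \emph{type} of a tuple record the relative order of its entries
and the part and color of each entry. For $\ell\le n$, the $\ell$-tuples
have at most $(|\pi|s\ell)^\ell\le r^{3n}$ types. If $\bar b$ and
$\bar b'$ have the same type, then by density every finite set
containing $\bar b$ has an embedding in $\M_\pi$ that sends $\bar b$ to
$\bar b'$. By Lemma~\ref{lem:transfer}, the tuples derivable for an IDB
with height at most $h$ therefore form a union of types. Until the fixed
point is reached, each increase of $h$ adds a type to some IDB. This
happens at most $nr^{3n}\le r^{4n}$ times. Each round is computed by
running, for every rule, through the types of the tuple of all its
variables.
\end{proof}

\begin{lem}\label{lem:sat}
Let $(\A,\bar a)$ saturate $\pi$. Then $P\bar a$ holds in $\A$ if and
only if $P\bar a_\pi$ holds in $\M_\pi$. In this case $P\bar a$ has a
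derivation of height at most $\|\pi\|$.
\end{lem}

\begin{proof}
Every finite subset of $\A$ embeds in $\M_\pi$ part by part, so
derivations pass from $\A$ to $\M_\pi$. If $P\bar a_\pi$ holds, it has a
derivation of height at most $r^{4n}$. This involves at most
$n^{r^{4n}}\le t(\pi)$ elements. By saturation, these embed in $\A$ part
by part.
\end{proof}

If a part omits a word, it can be described with fewer colors per
segment. For words this is well known. We need it for arbitrary
intervals.

\begin{lem}\label{lem:cut}
Let $X$ be an interval with colors in $\Gamma$ that does not contain
$u_1\dots u_t\in\Gamma^t$. Then $X$ can be divided into parts for at
most $t-1$ points and at most $t$ segments, each with $|\Gamma|-1$
colors. If $|\Gamma|=1$, no segments are needed.
\end{lem}

\begin{proof}
We use induction on $t$. Let $X_1$ consist of all $x\in X$ such that no
element $y\le x$ of $X$ has color $u_1$. This is a part for
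$(\Gamma\setminus\{u_1\})^*$, and it is empty if $|\Gamma|=1$. If
$X_1=X$, as is the case for $t=1$, we are done. Otherwise, if
$X\setminus X_1$ has a least element, make it a point. Every remaining
element is strictly preceded in $X$ by an element of color $u_1$. So the
remaining interval does not contain $u_2\dots u_t$, and the induction
hypothesis applies.
\end{proof}

\begin{exa}
An interval with colors $1,2$ that does not contain $111$ has at most
two elements of color $1$. If it has two, it fits
$\{2\}^*\,1\,\{2\}^*\,1\,\{2\}^*$. Each of the three new segments may be
deficient in turn.
\end{exa}

The next lemma is the core of the upper bounds. Cutting a segment
creates many new ones and raises the threshold for all the others, but
the total cost is only one application of $f_s$ for each segment that
was deficient at the start.

\begin{lem}\label{lem:refine}
Let $(\A,\bar a)$ fit $\pi_0$ with at most $w$ deficient segments. Then
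it saturates a pattern of weight at most $f_s^{(w)}(\|\pi_0\|)$, in
which all full segments of $\pi_0$ and their parts are retained.
\end{lem}

\begin{proof}
Suppose that the current pattern $\pi$ is not saturated. Write
$r=|\pi|+n\ge3$, $t=t(\pi)$ and $x=\|\pi\|$. Choose a segment, say with
$c$ colors, whose part omits a word of length $t$. Replace it according
to Lemma~\ref{lem:cut}, obtaining $\pi'$. This removes a deficient
segment with $c$ colors and adds at most $t$ segments with $c-1$ colors.
The vector of the numbers of deficient segments with $s,s-1,\dots,1$
colors decreases lexicographically. Hence the process ends with a
saturated pattern, and it never touches a full segment.

We have $|\pi'|+n\le r+2t\le3t$ and
$8n(r^{5n}+2)\le16nr^{5n}\le r^{8n}$. Therefore
\begin{equation}\label{eq:step}
\|\pi'\|\le(3t)^{8n}\le2^x\le f_1(x).
\end{equation}
Let $c_1\le\dots\le c_\ell$ be the numbers of colors of the deficient
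segments of $\pi$, and put
\[
\Phi(\pi)=f_{c_\ell}\circ\dots\circ f_{c_1}(\|\pi\|).
\]
Then $\|\pi\|\le\Phi(\pi)$ and $\Phi(\pi_0)\le f_s^{(w)}(\|\pi_0\|)$. It
suffices to prove $\Phi(\pi')\le\Phi(\pi)$.

Write $\Phi(\pi)=U\circ f_c\circ V(x)$, where $V$ is the composition of
the factors with index less than $c$. If $c=1$, then $V$ is the identity
and no segment is added, so
$\Phi(\pi')=U(\|\pi'\|)\le U(f_1(x))=\Phi(\pi)$. If $c\ge2$, then $V$
has at most $\ell\le r$ factors, each bounded by $f_{c-1}$. Using
\eqref{eq:step} and $t+\ell+1\le3t\le2^x$, we obtain
\[
\Phi(\pi')\le U\circ f_{c-1}^{(t)}\circ V(f_1(x))
\le U\bigl(f_{c-1}^{(t+\ell+1)}(x)\bigr)\le U(f_c(x))\le\Phi(\pi).
\qedhere
\]
\end{proof}

Given a constant $\gamma$, we define the \emph{initial pattern} of a
$k$-tuple with $k<n$. It has a point for each distinct entry, a point
for each element of a gap of size at most $\gamma$, and a segment with
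all $s$ colors for each other gap. Its length is at most $(\gamma+2)n$,
so its weight is at most
\[
\beta=((\gamma+3)n)^{8n}=2^{O(n\log n)}.
\]

\begin{cor}\label{cor:sat}
Let $\C$ be a domain, let $\gamma$ be as in Lemma~\ref{lem:gamma}, and
let $k<n$ and $w=w(\C,k)$. Every $k$-tuple in an order of $\C$ saturates
a pattern of weight at most $f_s^{(w)}(\beta)$.
\end{cor}

\begin{proof}
The initial pattern has at most $w$ deficient segments. For $\LO_s$ this
holds because there are at most $k+1$ gaps. For a single order it
follows from Lemma~\ref{lem:gamma}, because an infinite uncolored gap is
full. Apply Lemma~\ref{lem:refine}.
\end{proof}

\section{Upper Bounds for containment}\label{sec:upper}

On an uncolored order we search for a counterexample to containment
among the shapes of tuples. Two lemmas make this search finite and
effective.

\begin{lem}\label{lem:shrink}
Let $s=1$, and let $\bar a$ be a tuple of length less than $n$ with at
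most $w$ finite gaps of size greater than $\gamma$. Put
$\theta=f_1^{(w)}(\beta)$. Reducing a finite gap of size greater than
$\theta$ to size $\theta$ does not change the truth of any fact
$P\bar a$.
\end{lem}

\begin{proof}
As $\theta>\gamma$, the existence of such a gap implies $w\ge1$. Replace
the gap by a copy of $\mathbb Q$. The initial pattern then has at most
$w-1$ deficient segments. By Lemma~\ref{lem:refine}, the new order
saturates a pattern $\pi$ with $\|\pi\|\le f_1^{(w-1)}(\beta)$ in which
this copy of $\mathbb Q$ is the part of a segment. We have
$t(\pi)\le2^{\|\pi\|}\le\theta$. So $\pi$ stays saturated if the copy is
replaced by any order with at least $\theta$ elements. Apply
Lemma~\ref{lem:sat} to the original gap and to the reduced one.
\end{proof}

\begin{lem}\label{lem:shapes}
For every infinite linear order $\A$, the set of shapes of tuples in
$\A$ is decidable in polynomial time, and it is closed under decreasing
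the size of a finite gap.
\end{lem}

\begin{proof}
A shape that occurs in $\A$ has an infinite gap. Suppose a shape has
$j+1$ infinite gaps, and let $m_0,\dots,m_{j+1}$ be the numbers of
elements before, between and after them. The shape occurs if and only if
$\A$ is an ordered sum
\[
X_0+Z_0+X_1+Z_1+\dots+Z_j+X_{j+1}
\]
with $|X_i|=m_i$ and all $Z_i$ infinite. This property of the triple
$(m_0,\,m_1\dots m_j,\,m_{j+1})$ is preserved under decreasing any of
the numbers and under deleting any of $m_1,\dots,m_j$. By Higman's
lemma~\cite{Hig}, these operations well-quasi-order
$\mathbb N\times\mathbb N^*\times\mathbb N$. Hence the triples without
the property are those lying above one of finitely many minimal triples.
These depend only on $\A$ and can be built into the algorithm.
\end{proof}

\begin{thm}\label{thm:cont}
For every domain $\C$ and every $k\ge0$, the $k$-ary containment problem
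over $\C$ is $\E(s,w)$-complete, where $w=w(\C,k)$. In the uncolored
case it is thus $(w+1)$-EXPTIME-complete.

Without a bound on the arity, containment is EXPTIME-complete over every
tame order with at least two elements, and TOWER-complete over every
other linear order with at least two elements and over $\LO$.
\end{thm}

\begin{proof}
Hardness is Proposition~\ref{prop:hard}. For membership, let
$n=\max\{|\Pi|,s,2\}$ and $\theta=f_s^{(w)}(\beta)$.

Let $s\ge2$, so that $\C=\LO_s$. By Corollary~\ref{cor:sat} and
Lemma~\ref{lem:sat}, containment fails if and only if it fails for
$(\M_\pi,\bar a_\pi)$ for some pattern $\pi$ of weight at most $\theta$.
There are $2^{O(\theta)}$ such patterns, and each is tested in time
$\theta^{O(1)}$ by Lemma~\ref{lem:model}. By Lemma~\ref{lem:growth}, the
problem is in $\E(s,w)$.

Let $s=1$. We claim that if there is a tuple in $P$ but not in $Q$, then
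there is one whose finite gaps have size at most $\theta$. For a finite
order, no gap exceeds $\gamma$. Otherwise, reduce the large finite gaps
one at a time by Lemma~\ref{lem:shrink}. The resulting shape still
occurs in $\C$. This is clear for $\LO$ and follows from
Lemma~\ref{lem:shapes} for an infinite order.

We therefore enumerate the at most $n^n(\theta+2)^n$ shapes with gap
sizes in $\{0,\dots,\theta,\infty\}$ and discard those that do not occur
in $\C$. This test is given by Lemma~\ref{lem:shapes} for an infinite
order and is trivial in the other cases. For each remaining shape, form
the pattern with a segment for each infinite gap and a point for each
other element. Its model has the given shape, so Lemma~\ref{lem:model}
decides $P$ and $Q$. The total time is $\theta^{O(n)}$.

For $w=0$ this is exponential in a polynomial, whatever the arity. For
fixed $w\ge1$, Lemma~\ref{lem:growth} gives membership in $\E(1,w)$. In
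all cases $w\le n$, so the time is at most $\tow(O(n))$.
\end{proof}

The same bounds hold for equivalence of queries, because
$P\subseteq Q$ if and only if $P\cup Q=Q$.

\begin{rem}
We treat colored orders as a class because on a single colored order
containment can be undecidable. Color $\mathbb N$ with $1$ on an
undecidable set $X$ and with $2$ elsewhere. Let $P(x)$ say that $x$ has
color $1$ and at least $i$ predecessors, and let $Q(x)$ say that $x$ has
at least $i+1$ predecessors. Then $P\subseteq Q$ if and only if
$i\notin X$.
\end{rem}

\section{Boundedness}

The same tools give matching bounds on the number of rounds.

\begin{thm}\label{thm:depth}
Let $\C$ be a domain other than a finite order, let $k\ge0$, and let
$w=w(\C,k)$. As $n\to\infty$, the largest depth on $\C$ of a $k$-ary IDB
in a program of length at most $n$ is
\[
f_s^{(w)}\bigl(2^{\Theta(n\log n)}\bigr).
\]
In the uncolored case this is $\exp_{w+1}(\Theta(n\log n))$. The upper
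bound is $f_s^{(w)}(\beta)$ for all $k$ and all $n\ge\max\{s,2\}$; on
$\LO_s$ it is $f_s^{(k+1)}((3n)^{8n})$.
\end{thm}

\begin{proof}
The upper bound follows from Corollary~\ref{cor:sat} and
Lemma~\ref{lem:sat}. For the lower bound, apply
Proposition~\ref{prop:deep} with $\nu=\Omega(n)$ chosen so that the
program has length at most $n$. Then $\nu^\nu-1=2^{\Omega(n\log n)}$.
The uncolored form follows from~\eqref{eq:exp}.
\end{proof}

\begin{cor}\label{cor:ucl}
Let $b_\C(n)$ be the largest value of $\operatorname{ucl}(\Pi,\C)$ for a
program $\Pi$ of length at most $n$.
\begin{enumerate}
\item If $\C$ is an infinite tame order, then
$b_\C(n)=2^{\Theta(n\log n)}$.
\item If $\C$ is $\LO$ or an order that is not tame, then
$b_\C(n)=\tow(\Theta(n))$.
\item If $\C=\LO_s$, then $b_\C(n)=f_s^{(\Theta(n))}(1)$.
\item If the IDBs of $\Pi$ have arity at most $m$ and $|\Pi|\le n$, then
$\operatorname{ucl}(\Pi,\LO)\le\exp_{m+2}(O(n\log n))$. There are such
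programs of length $O(m)$ with
$\operatorname{ucl}(\Pi,\LO)\ge\tow(m-O(1))$.
\end{enumerate}
\end{cor}

\begin{proof}
By~\eqref{eq:cl}, the closure ordinal and the largest depth differ by a
factor of at most $n$. So (1) and the upper bound in (4) follow from
Theorem~\ref{thm:depth}. Every IDB has arity less than $n$, whence
$w\le n$ and $b_\C(n)\le n f_s^{(n)}(\beta)\le f_s^{(O(n))}(1)$. The
lower bounds in (2)--(4) are given by Proposition~\ref{prop:deep} with
$\nu=2$, where $k=\Omega(n)$ for (2) and (3), and $k=m-O(1)$ for (4).
\end{proof}

If the number of colors is not fixed, there is no primitive recursive
bound. Indeed, Proposition~\ref{prop:deep} with $k=0$ and $\nu=2$ gives
programs of length $O(s)$ and depth at least $f_s(3)$, which grows like
the Ackermann function.

\section{Orders with constants}\label{sec:const}

Let $\A$ be a linear order with at least two elements and with finitely
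many constants $\bar c$, which programs may use. Let $\A_0,\dots,\A_q$
be the gaps of $\bar c$, and put
\[
w=\max_i w(\A_i,k),
\]
where all finite gaps count as tame. For example, $(\mathbb Z,<,0)$
behaves like an anchored order.

\begin{thm}
The $k$-ary containment problem over $(\A,\bar c)$ is
$(w+1)$-EXPTIME-complete. If $\A$ is infinite, the largest depth of a
$k$-ary IDB in a program of length at most $n$ is
$\exp_{w+1}(\Theta(n\log n))$.
\end{thm}

\begin{proof}
As in~\cite[Section~8]{GS}, replace the constants by variables that are
passed through all IDBs. The length grows by a constant factor, and a
fact $P\bar a$ becomes a fact $P'\bar c\bar a$ with derivations of the
same heights. Let $\gamma$ be at least the size of every finite $\A_i$
and at least the constant of Lemma~\ref{lem:gamma} for every infinite
$\A_i$. If $k_i$ entries of $\bar a$ lie in $\A_i$, the number of finite
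gaps of $\bar c\bar a$ of size greater than $\gamma$ is at most
$\sum_i w(\A_i,k_i)$. Since $\sum_i k_i\le k$, this sum is at most $w$.
So Lemmas~\ref{lem:refine} and~\ref{lem:shrink} apply to $\bar c\bar a$
with this $w$. A shape occurs for some $\bar c\bar a$ exactly if its
portion in each $\A_i$ occurs there, and only gaps in infinite $\A_i$
are ever reduced. Applying Lemma~\ref{lem:shapes} to each infinite
$\A_i$, we obtain the upper bounds as in Theorems~\ref{thm:cont}
and~\ref{thm:depth}.

For $w=0$, the constant-free constructions for width $0$ in
Section~\ref{sec:lower} work on $\A$ and give the lower bounds. For
$w\ge1$, choose $\A_i$ attaining the maximum. Use the programs of
Section~\ref{sec:lower} for $\A_i$, and confine all their variables to
$\A_i$ by comparisons with the adjacent constants.
\end{proof}

\section{Concluding remarks}

The width of an order in arity $k$ determines both the complexity of
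containment and the depth of $k$-ary queries. The EXPTIME theorem
of~\cite{GS} is the case of width zero. Large depth does not make the
evaluation of a given tuple expensive: if its shape is written in
binary, Lemma~\ref{lem:model} decides membership in exponential time.
The tuples that need many rounds are spread too far apart to have short
descriptions.

Our bounds are exact in terms of the arity of the query. If instead all
IDBs have arity at most $m$, Corollary~\ref{cor:ucl} determines the
height of the tower only up to an additive constant, and we leave this
constant open. The rules (S2) and (S3) also make essential use of two
recursive calls to double a distance. It would be interesting to find
the corresponding bounds for programs with one IDB atom per rule body,
and for tree orders.

\begin{thebibliography}{99}

\bibitem{ACBJ} P.~A. Abdulla, A.~Collomb-Annichini, A.~Bouajjani, and
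B.~Jonsson. Using forward reachability analysis for verification of
lossy channel systems. \emph{Formal Methods in System Design} 25, 2004.

\bibitem{BD} M.~Bodirsky and V.~Dalmau. Datalog and constraint
satisfaction with infinite templates. \emph{J. Comput. Syst. Sci.} 79,
2013. arXiv:0809.2386.

\bibitem{DEGV} E.~Dantsin, T.~Eiter, G.~Gottlob, and A.~Voronkov.
Complexity and expressive power of logic programming. \emph{ACM Comput.
Surv.} 33, 2001.

\bibitem{GS} M.~Grohe and G.~Schwandtner. The complexity of datalog on
linear orders. \emph{Logical Methods in Computer Science} 5(1:4), 2009.
arXiv:0902.1179.

\bibitem{Hig} G.~Higman. Ordering by divisibility in abstract algebras.
\emph{Proc. London Math. Soc.} (3) 2, 1952.

\bibitem{LS15} R.~Lazi\'c and S.~Schmitz. Non-elementary complexities
for branching VASS, MELL, and extensions. \emph{ACM Trans. Comput. Log.}
16, 2015. arXiv:1401.6785.

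\bibitem{LS21} R.~Lazi\'c and S.~Schmitz. The ideal view on Rackoff's
coverability technique. \emph{Information and Computation} 277, 2021.

\bibitem{MT} R.~Mayr and P.~Totzke. Branching-time model checking
gap-order constraint systems. \emph{Fundamenta Informaticae} 143, 2016.
arXiv:1307.4207.

\bibitem{Rac} C.~Rackoff. The covering and boundedness problems for
vector addition systems. \emph{Theoret. Comput. Sci.} 6, 1978.

\bibitem{Rev93} P.~Z. Revesz. A closed-form evaluation for Datalog
queries with integer (gap)-order constraints. \emph{Theoret. Comput.
Sci.} 116:117--149, 1993.

\bibitem{Rev95} P.~Z. Revesz. Safe stratified Datalog with integer order
programs. In \emph{Proc. CP 1995}, LNCS 976, pages 154--169, 1995.

\bibitem{Schm} S.~Schmitz. Complexity hierarchies beyond Elementary.
\emph{ACM Trans. Comput. Theory} 8, 2016. arXiv:1312.5686.

\bibitem{Schw} G.~Schwandtner. \emph{Datalog on Infinite Structures}.
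PhD thesis, Humboldt-Universit\"at zu Berlin, 2008.

\bibitem{ST} L.~Segoufin and S.~Toru\'nczyk. Automata based verification
over linearly ordered data domains. In \emph{Proc. STACS 2011}.

\bibitem{Shm} O.~Shmueli. Equivalence of Datalog queries is undecidable.
\emph{J. Logic Programming} 15, 1993.

\bibitem{Sto} L.~J. Stockmeyer. \emph{The Complexity of Decision
Problems in Automata Theory and Logic}. PhD thesis, MIT, 1974.

\end{thebibliography}
\end{document}
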